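\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\uu}{\mathfrak u}
\newcommand{\symp}{\mathfrak{sp}}

\begin{document}

\title[Separation of signatures by block matrices]{Separation of signatures by symplectic block matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chevyrev and Lyons that compact symplectic representations separate tensor series, and hence that the characteristic function of a random signature determines its law. We replace their appeal to the theory of polynomial identities by a block multiplication and a calculation with matrices of size two and four. The argument detects a non-zero term of degree $k$ in $\symp(m)$ whenever $m \geq 2(k+1)/7$, which includes the original range $m \geq \max\{2,k/3\}$.
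\end{abstract}

\maketitle

\section{Introduction}

The signature of a path is the sequence of its iterated integrals. By work which began with Chen~\cite{Chen58} and continued in~\cite{HL10,BGLY16}, it determines a geometric rough path up to tree-like equivalence. A random path may therefore be studied through the law of its signature, and one would like a Fourier transform which determines this law.

Such a transform was constructed by Chevyrev and Lyons~\cite{CL16}. A linear map $M$ from $\R^d$ to the anti-Hermitian matrices extends multiplicatively to tensor series, and sends a signature $X$ to a unitary matrix $M(X)$. They proved that the expectations $\mathbb E[M(X)]$ determine the law of $X$ (\cite{CL16} Corollary~4.12). The heart of the matter is a quantitative separation theorem (\cite{CL16} Theorem~4.8): if a series $x$ with infinite radius of convergence has a non-zero term of degree $k$, then for every $m \geq \max\{2,k/3\}$ there is a map $M$ into the compact symplectic Lie algebra $\symp(m)$ with $M(x) \neq 0$. Their proof is a reduction to a theorem of Giambruno and Valenti (\cite{GV95} Theorem~6), according to which $\symp(m,\C)$ has no polynomial identity of degree at most $3m$ when $m \geq 2$.

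An elementary proof of separation was later given by Li, Lyu, Ni and Tao~\cite{LLNT24}, who recover each coordinate of $x$ by differentiating $M(x)$ along tridiagonal skew-symmetric matrices. Their matrices have size at least $k+1$. The theorem of~\cite{CL16} allows size about $2k/3$, and does not follow from their construction.

The purpose of this note is to prove the full theorem directly. The main observation is that the upper right block of a matrix in $\symp(m+n,\C)$ is arbitrary. As a result, if rank $m$ detects degree $k$ and rank $n$ detects degree $l$, then rank $m+n$ detects degree $k+l+1$. Only ranks one and two then need to be examined. No theorem on polynomial identities is used, and the range of degrees improves from $k \leq 3m$ to $k \leq 7m/2-1$ at no extra cost.

Several ingredients have classical models. Multilinearization is standard (\cite{GZ05} Chapter~1), and the use of matrix units to force the order of a product is the staircase argument (see~\cite{AL50}); versions of both appear in~\cite{LLNT24}. Our gluing step is an elementary relative of Lewin's theorem on block triangular matrices (\cite{Lewin74}, see also~\cite{GZ05} Chapter~1). We know the result of~\cite{GV95} through its statement and have not consulted its proof, so some of our substitutions may also occur there. The passage from points to measures is that of~\cite{CL16}.

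The note is arranged as follows. Section~\ref{sec_reps} fixes notation and reduces the problem to one about multilinear forms. Section~\ref{sec_sep} contains the gluing step, the two low rank cases, and the separation theorem (Theorem~\ref{thm_sep}). In Section~\ref{sec_group} we deduce the uniqueness of measures (Corollary~\ref{cor_unique}).

\section{Representations}\label{sec_reps}

Equip $(\R^d)^{\otimes k}$ with the $\ell^1$ norm of its standard basis. Let $E$ be the space of series $x = (x^0,x^1,\ldots)$, $x^k \in (\R^d)^{\otimes k}$, such that
\[
\|x\|_\lambda := \sum_{k \geq 0} \lambda^k \|x^k\| < \infty \quad \text{for all } \lambda > 0.
\]
These norms make $E$ a separable Fr\'echet space. A linear map $M$ from $\R^d$ to a Banach algebra extends to $E$ by $M(1) = 1$ and $M(v_1 \otimes \cdots \otimes v_k) = M(v_1)\cdots M(v_k)$, and the extension is continuous for $\|\cdot\|_\lambda$ once $\lambda > \|M\|$. As each $\|\cdot\|_\lambda$ is itself sub-multiplicative, this is the coarsest topology for which all such extensions are continuous. Thus $E$ is the space $E(\R^d)$ of~\cite{CL16}.

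We write $e_{ij}$ for matrix units and $\uu(n)$ for the anti-Hermitian $n \times n$ matrices. Let $J_m$ be block diagonal with $m$ blocks $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$, and set
\[
\symp(m,\C) = \{A \in \C^{2m \times 2m} \mid A^T = J_m A J_m\}, \qquad \symp(m) = \symp(m,\C) \cap \uu(2m).
\]
Note that $\symp(1,\C)$ consists of the traceless $2 \times 2$ matrices. Since $\symp(m,\C)$ is closed under $A \mapsto A^*$, it is the complex span of $\symp(m)$.

We write the values of a $k$-linear form $(\R^d)^k \to \C$ as words $[p_1 \cdots p_k]$. For a permutation $\sigma \in S_k$, we abbreviate the word $p_{\sigma(1)} \cdots p_{\sigma(k)}$ to $p_\sigma$ and the matrix product $A_{\sigma(1)} \cdots A_{\sigma(k)}$ to $A_\sigma$. When $k=0$, a form is a scalar and the empty product is the identity.

\begin{definition}
A $k$-linear form is \emph{null in rank $m$} if
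\begin{equation}\label{eq_null}
\sum_{\sigma \in S_k} [p_\sigma] A_\sigma = 0
\end{equation}
for all $p_1,\ldots,p_k \in \R^d$ and $A_1,\ldots,A_k \in \symp(m,\C)$. We say that \emph{rank $m$ detects degree $k$} if zero is the only such form.
\end{definition}

Padding matrices with zeros shows that a degree detected by one rank is detected by all higher ranks.

\begin{lem}\label{lem_polar}
Let $x \in E$ satisfy $M(x) = 0$ for every linear map $M : \R^d \to \symp(m)$. Then for every $k \geq 0$, the form $[p_1 \cdots p_k] = \langle x^k, p_1 \otimes \cdots \otimes p_k \rangle$ is null in rank $m$.
\end{lem}

\begin{proof}
For each such $M$, the power series $\sum_n \lambda^n M(x^n) = (\lambda M)(x)$ vanishes on $\R$, so $M(x^k) = 0$. Take $M(v) = \sum_{i=1}^k t_i \langle v,p_i \rangle A_i$ with $t_i \in \R$ and $A_i \in \symp(m)$. Then $M(x^k)$ is a polynomial in $t_1,\ldots,t_k$, and its coefficient of $t_1 \cdots t_k$ is the left side of~\eqref{eq_null}. Hence~\eqref{eq_null} holds on $\symp(m)$, and by linearity in each $A_i$ it holds on $\symp(m,\C)$.
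\end{proof}

\section{Separation of points}\label{sec_sep}

\subsection{Gluing}

Consider a form of degree $k+1+l$ which is null in rank $m+n$. Let $A_1,\ldots,A_k \in \symp(m,\C)$ and $B_1,\ldots,B_l \in \symp(n,\C)$, and let $Z$ be any $2m \times 2n$ matrix. The matrices
\[
\begin{pmatrix} A_i & 0 \\ 0 & 0 \end{pmatrix}, \qquad
\begin{pmatrix} 0 & Z \\ J_n Z^T J_m & 0 \end{pmatrix}, \qquad
\begin{pmatrix} 0 & 0 \\ 0 & B_j \end{pmatrix}
\]
lie in $\symp(m+n,\C)$. Substitute them into~\eqref{eq_null}, with vectors $p_i$, $z$, $q_j$ respectively. The upper right block of a product vanishes unless every $A_i$ comes before $Z$ and every $B_j$ comes after it, so $\sum_{\sigma,\tau} [p_\sigma\, z\, q_\tau] A_\sigma Z B_\tau = 0$. Taking $Z = e_{jr}$ and reading the $(i,s)$ entry, we obtain
\begin{equation}\label{eq_block}
\sum_{\sigma \in S_k} \sum_{\tau \in S_l} [p_\sigma\, z\, q_\tau] \, (A_\sigma)_{ij} (B_\tau)_{rs} = 0 \quad \text{for all } i,j,r,s.
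\end{equation}

\begin{lem}\label{lem_glue}
If rank $m$ detects degree $k$ and rank $n$ detects degree $l$, then rank $m+n$ detects degree $k+1+l$.
\end{lem}

\begin{proof}
Take a null form as above. By~\eqref{eq_block}, the form
\[
(p_1,\ldots,p_k) \mapsto \sum_{\tau \in S_l} [p_1 \cdots p_k\, z\, q_\tau] (B_\tau)_{rs}
\]
is null in rank $m$, and so is zero. This says that $(q_1,\ldots,q_l) \mapsto [p_1 \cdots p_k\, z\, q_1 \cdots q_l]$ is null in rank $n$, so it is zero as well.
\end{proof}

\subsection{Ranks one and two}

Let $H = e_{11} - e_{22}$.

\begin{lem}\label{lem_one}
Rank one detects degrees $0$, $1$ and $2$.
\end{lem}

\begin{proof}
Degree $0$ is trivial. In degrees $1$ and $2$, take $A_1 = H$ and $(A_1,A_2) = (e_{12},e_{21})$ respectively. The $(1,1)$ entry of~\eqref{eq_null} then reads $[p_1] = 0$ and $[p_1p_2] = 0$.
\end{proof}

\begin{remark}
Lemmas~\ref{lem_glue} and~\ref{lem_one} already show that rank $m$ detects every degree $k \leq 3m-1$. This suffices for separation of points and for Corollary~\ref{cor_unique}. The next lemma is needed only for the degrees $k \geq 3m$.
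\end{remark}

\begin{lem}\label{lem_two}
Rank two detects degree $6$.
\end{lem}

\begin{proof}
Consider a $6$-linear form which is null in rank two. We split its arguments into two halves of three letters.

\emph{Step 1: a relation in each half.} The orderings of $H, e_{12}, e_{21}$ with non-zero $(1,1)$ entry are $He_{12}e_{21}$, $e_{12}He_{21}$ and $e_{12}e_{21}H$, and the entries are $1,-1,1$. Apply~\eqref{eq_block} with $i=j=r=s=1$, with these three matrices in one block and $e_{12},e_{21}$ in the other. It follows that in either half, the other half being fixed,
\begin{equation}\label{eq_half}
[apb] = [pab] + [abp] \quad \text{for all } a,b,p \in \R^d.
\end{equation}
This has two consequences.
\begin{enumerate}
\item[(a)] Setting $b = p$ gives $[pap] = 0$. Thus exchanging the outer letters of a half changes the sign.
\item[(b)] An alternating trilinear form which satisfies~\eqref{eq_half} is zero, since the relation becomes $[apb] = -2[apb]$.
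\end{enumerate}

\emph{Step 2: a relation across the halves.} In~\eqref{eq_null}, pair the vectors $v,a,p,b,p,u$ with the following elements of $\symp(2,\C)$:
\[
H, \quad e_{13} - e_{42}, \quad e_{34}, \quad e_{43}, \quad e_{34}, \quad e_{41} + e_{23}.
\]
Viewing $e_{ij}$ as a step $i \to j$, the $(1,1)$ entry is a sum over walks from $1$ to $1$ which use each of the six matrices once. Only the second and the last matrix pass between $\{1,2\}$ and $\{3,4\}$. The walk must therefore be $1 \to 3 \to 4 \to 3 \to 4 \to 1$, with $H$ used first or last and the two copies of $e_{34}$ in either order. Each of these four terms has weight one. Hence, for fixed $p$,
\begin{equation}\label{eq_h}
h(a,b,u,v) := [apb\;puv] = -[vap\;bpu].
\end{equation}

\emph{Step 3: $h$ is alternating.} By~(a), the two expressions in~\eqref{eq_h} show that $h$ vanishes when $a=b$ and when $b=u$. So $h$ is alternating in its first three arguments. Now expand $[apb\;upv]$ by~\eqref{eq_half} and~(a), once in the second half and once in the first:
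\begin{align*}
[apb\;upv] &= [apb\;puv] - [apb\;pvu] = h(a,b,u,v) - h(a,b,v,u), \\
[apb\;upv] &= [abp\;upv] - [bap\;upv] = h(a,u,v,b) - h(b,u,v,a).
\end{align*}
Comparing these at $u=a$ gives $h(a,b,v,a) = h(b,a,v,a) = -h(a,b,v,a)$. Hence $h$ is alternating in all four arguments, and $[apb\;upv] = 2h(a,b,u,v)$.

\emph{Step 4: the form vanishes.} By Step~3 and~(a), we have $[apb\;ppv] = -[apb\;pvp] = 0$ for all $a,b,p,v$. Replacing $p$ by $p+tu$ and taking the coefficient of $t$ yields
\[
[aub\;ppv] = -[apb\;upv] - [apb\;puv] = -3h(a,b,u,v).
\]
The left side is thus alternating in $a,u,b$, and so is zero by~(b). Together with~(a), this shows that the form is alternating in its second half. By~(b) again, it is zero.
\end{proof}

\subsection{General rank}

We can now prove the main result.

\begin{theorem}\label{thm_sep}
Let $x \in E$ and $k \geq 0$ with $x^k \neq 0$. For every integer $m \geq 2(k+1)/7$, and in particular for every integer $m \geq \max\{2,k/3\}$, there is a linear map $M : \R^d \to \symp(m)$ with $M(x) \neq 0$.
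\end{theorem}

\begin{proof}
By Lemma~\ref{lem_polar}, it suffices to show that rank $m$ detects degree $k$ whenever $k+1 \leq 7m/2$. For $m=1$ this is Lemma~\ref{lem_one}. Rank two detects the degrees $k \leq 5$ by Lemmas~\ref{lem_glue} and~\ref{lem_one}, and degree $6$ by Lemma~\ref{lem_two}. This settles $m=2$, and also $k \leq 6$ in all higher ranks. If $m \geq 3$ and $k \geq 7$, then rank $m-2$ detects degree $k-7$ by induction, so rank $m$ detects degree $(k-7)+1+6 = k$ by Lemmas~\ref{lem_glue} and~\ref{lem_two}.

Finally, $m \geq \max\{2,k/3\}$ implies $2(k+1) \leq 6m+2 \leq 7m$.
\end{proof}

Let $\A$ be the family of all linear maps $\R^d \to \uu(n)$, $n \geq 1$, extended to $E$. Applying Theorem~\ref{thm_sep} to the difference of two series shows that $\A$ separates the points of $E$.

\section{Group-like elements}\label{sec_group}

Let $\Delta$ be the algebra homomorphism from the tensor algebra to its tensor square given by $\Delta v = v \otimes 1 + 1 \otimes v$ for $v \in \R^d$. The set $G$ of \emph{group-like} elements consists of the non-zero $g \in E$ with $\Delta g = g \otimes g$, that is,
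\[
g^0 = 1 \quad \text{and} \quad \Delta g^k = \sum_{i+j=k} g^i \otimes g^j \quad \text{for all } k \geq 0.
\]
It is closed in $E$, and hence Polish. Signatures of geometric rough paths are the motivating examples.

We use the following standard consequence of the Stone--Weierstrass theorem (\cite{EK86} Chapter~3, Theorem~4.5(a)): two Borel probability measures on a Polish space are equal if their integrals agree on an algebra of bounded continuous real functions which separates points.

\begin{cor}\label{cor_unique}
Two Borel probability measures $\mu$ and $\nu$ on $G$ are equal if and only if $\int M(g)\,\mu(dg) = \int M(g)\,\nu(dg)$ for all $M \in \A$.
\end{cor}

\begin{proof}
For $M,N \in \A$, define $M \boxtimes N \in \A$ by $v \mapsto M(v) \otimes I + I \otimes N(v)$. The homomorphisms $M \boxtimes N$ and $(M \otimes N) \circ \Delta$ agree on $\R^d$, and hence in every degree. Summing over degrees gives
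\begin{equation}\label{eq_prod}
(M \boxtimes N)(g) = M(g) \otimes N(g) \quad \text{for all } g \in G.
\end{equation}
The entrywise conjugate $\overline M$ also lies in $\A$, and $\overline M(g) = \overline{M(g)}$. Let $P \otimes Q$ act on matrices by $Y \mapsto PYQ^T$. Then $(M \boxtimes \overline M)(v)$ sends $I$ to $M(v) + M(v)^* = 0$, so $(M \boxtimes \overline M)(g)$ fixes $I$. By~\eqref{eq_prod} this means that $M(g)M(g)^* = I$, so $M(g)$ is unitary.

Let $\CC$ be the complex span of the functions $g \mapsto M(g)_{ij}$ on $G$, where $M \in \A$. We have shown that $\CC$ is an algebra of bounded continuous functions which is closed under conjugation. It separates points by Theorem~\ref{thm_sep}, and therefore so does the algebra of its real-valued elements. If the integrals of every $M \in \A$ agree, then $\mu$ and $\nu$ agree on this algebra, whence $\mu = \nu$. The converse is immediate.
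\end{proof}

\end{document}
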